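\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb}

\newcommand{\E}{\mathcal E}
\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathcal R}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\IR}{\mathbb R}
\newcommand{\Adelta}{\mathsf \Delta}
\newcommand{\Asigma}{\mathsf \Sigma}
\newcommand{\Alambda}{\mathsf \Lambda}
\newcommand{\non}{\mathrm{non}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\cell}{\mathrm{cell}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Cellular and large coarse structures in ZFC}
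\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in ZFC that every locally finite coarse structure contains a finitary coarse structure of asymptotic dimension zero with the same asymptotically separated sets and the same Higson compactification. In particular, inseparated cellular finitary coarse structures on $\w$ exist, and every nonempty compact metrizable space is the Higson corona of a cellular finitary coarse space. The least weight of an inseparated (or indiscrete) cellular coarse structure on $\w$ is $\non(\M)$ in the finitary case and $\mathfrak b$ in the locally finite case. By a second method we construct in ZFC $2^{\mathfrak c}$ large finitary coarse structures on $\w$, no two of which are coarsely equivalent. In contrast, the existence of a large cellular locally finite coarse structure on $\w$ is independent of ZFC. These results solve several problems of Banakh and Protasov.
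\end{abstract}
\maketitle

\section{Introduction}

This paper deals with two kinds of coarse spaces whose constructions have so far required additional set-theoretic assumptions: cellular spaces with prescribed behaviour at infinity, and large finitary spaces.

A coarse structure is \emph{cellular} if it has a base of equivalence relations, that is, if its asymptotic dimension is zero. For metrizable finitary spaces this property leaves a trace at infinity, since it makes the Higson corona zero-dimensional, see \cite[\S3]{STAS}. Banakh \cite{Ban} asked whether a cellular finitary space can be \emph{inseparated}, which means that no two infinite sets are asymptotically separated. He constructed such a space under the assumption $\Adelta^\circ_\w=\mathfrak c$, a consequence of Martin's Axiom. Under the same assumption, Banakh and Protasov \cite[\S6]{BPh} showed that every countable finitary space has the same Higson compactification as a cellular finitary one. In ZFC, Protasov \cite{Pfin} proved that a \emph{metrizable} locally finite coarse structure contains a cellular finitary structure with the same separated sets. Our first main result, Theorem~\ref{t:approx}, needs no assumption on metrizability, cardinality or the continuum:
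\begin{quote}
\emph{Every locally finite coarse structure contains a cellular finitary coarse structure with the same discrete sets, the same separated sets and the same Higson compactification.}
\end{quote}
So inseparated cellular finitary spaces exist in ZFC, and the Higson corona of a cellular finitary space can be any nonempty compact metrizable space. This solves Problems 2.7 and 3.3 of the survey \cite{STAS}.

The construction also gives optimal weights. Following \cite{Ban}, let $\Adelta^\circ_\w$, $\Asigma^\circ_\w$, $\Alambda^\circ_\w$ be the least weights of indiscrete, inseparated and large cellular finitary coarse structures on $\w$, and let $\Adelta^\circ_{\w_1}$, $\Asigma^\circ_{\w_1}$, $\Alambda^\circ_{\w_1}$ be their locally finite counterparts. The value $\mathfrak c^+$ means that there is no such structure. Of these six cardinals, only $\Alambda^\circ_\w=\mathfrak c^+$ was computed in ZFC in \cite{Ban}. Theorem~\ref{t:cardinals} supplies the other entries of the following table.
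$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|l}
\text{cellular and}&\text{indiscrete}&\text{inseparated}&\text{large}\\ \hline
\text{finitary}&\non(\M)&\non(\M)&\mathfrak c^+\\ \hline
\text{locally finite}&\mathfrak b&\mathfrak b&\mathfrak d\text{ \ if there is a $Q$-point}\\
&&&\mathfrak c^+\text{ if there is no rapid ultrafilter}
\end{array}
$$
The entries $\mathfrak b$ and $\mathfrak d$ were obtained in \cite{Ban} under $\mathfrak t=\mathfrak b$ and $\mathfrak t=\mathfrak d$, respectively. The table solves Problems 2.8, 2.9 and 2.10 of \cite{STAS}. In particular, ZFC does not decide whether a large cellular locally finite coarse structure on $\w$ exists.

A locally finite space is \emph{large} if each of its infinite subsets is coarsely dense. Assuming $\mathfrak b=\mathfrak c$, Banakh \cite[\S6]{Ban} found $\mathfrak c$ large finitary coarse structures on $\w$, and two that are not asymorphic. He asked whether there are infinitely many, or continuum many, up to asymorphism. Our second main result, Theorem~\ref{t:many}, gives the largest possible number, again in ZFC:
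\begin{quote}
\emph{There are $2^{\mathfrak c}$ large finitary coarse structures on $\w$, no two of which are coarsely equivalent.}
\end{quote}
All these structures induce the same closeness relation on subsets of $\w$. So the question of Protasov and Protasova \cite{PP} whether this relation determines a finitary coarse structure has a negative answer in ZFC, see \cite[Problem 2.11]{STAS}.

The paper is arranged as follows. Section~\ref{s:prelim} fixes the terminology. In Section~\ref{s:tall} we construct a cellular finitary coarse structure that captures an infinite part of every injection. The construction has $\mathfrak b$ steps, and borrows from Simon's non-feeble filter with $\mathfrak b$ generators (see \cite[\S9]{Blass}) the device of building two candidates, one of which must succeed. Sections~\ref{s:Higson} and \ref{s:cardinals} treat Higson coronas and critical cardinalities. Section~\ref{s:large}, on large structures, is independent of Sections \ref{s:tall}--\ref{s:cardinals}. As in \cite{Ban}, we adjoin involutions by transfinite recursion, which can go on as long as there are enough discrete sets. The new point is to organize the recursion so that discrete sets can run out only after the structure has become large. The tree argument used there is adapted from the base matrix theorem of Balcar, Pelant and Simon \cite{BPS}.

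\section{Large-scale preliminaries}\label{s:prelim}

We use the terminology of \cite{Ban}; see \cite{Roe} for general background. ``Almost all'' means ``all but finitely many'', and $A\subseteq^*B$ means that $A\setminus B$ is finite.

\subsection{Coarse structures} An \emph{entourage} on a set $X$ is a relation $E\subseteq X^2$ containing the diagonal $\Delta_X$. We write $E(x)=\{y:(x,y)\in E\}$ and $E[A]=\bigcup_{x\in A}E(x)$. A \emph{coarse structure} on $X$ is a family $\E$ of entourages that covers $X^2$ and is closed under compositions, inverses and passing to smaller entourages. A \emph{base} of $\E$ is a subfamily cofinal under inclusion, and the \emph{weight} of $\E$ is the least size of a base. The structure $\E$ is
\begin{itemize}
\item \emph{locally finite} if $E(x)$ is finite for all $E\in\E$ and $x\in X$;
\item \emph{finitary} if $\sup_{x\in X}|E(x)|$ is finite for all $E\in\E$;
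\item \emph{cellular} if it has a base of equivalence relations.
\end{itemize}
A map $f:(X,\E)\to(Y,\mathcal F)$ is a \emph{coarse equivalence} if $F[f[X]]=Y$ for some $F\in\mathcal F$, and $\E$ consists exactly of the entourages whose image under $f\times f$ lies in a member of $\mathcal F$. An \emph{asymorphism} is a bijective coarse equivalence.

\subsection{Generating cellular structures} For $S\subseteq X^2$, let $\langle S\rangle$ be the equivalence relation on $X$ generated by $S$. For a family $\mathcal S$ of subsets of $X^2$, the relations
$$\langle S_1\cup\dots\cup S_k\cup F^2\rangle,\quad\text{where } S_1,\dots,S_k\in\mathcal S\text{ and }F\subseteq X\text{ is finite},$$
form a base of a cellular coarse structure $\cell(\mathcal S)$. If $X=\w$, its weight is at most $|\mathcal S|+\w$. Adding $F^2$ merges only finitely many classes. So $\cell(\mathcal S)$ is locally finite (resp.\ finitary) if each relation $\langle S_1\cup\dots\cup S_k\rangle$ has finite classes (resp.\ classes of bounded finite size).

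\subsection{Separated sets and the Higson corona}\label{ss:sep} Let $\E$ be a locally finite coarse structure on $X$. Then the bounded sets are the finite ones, and the usual definitions take the following form.
\begin{itemize}
\item A set $D\subseteq X$ is \emph{discrete} if $D^2\setminus\Delta_X$ has finite intersection with every $E\in\E$.
\item Sets $A,B\subseteq X$ are \emph{separated} if $A\times B$ has finite intersection with every $E\in\E$.
\item A function $\varphi:X\to\IR$ is \emph{slowly oscillating} if for each $\e>0$ the set $\{(x,y):|\varphi(x)-\varphi(y)|\ge\e\}$ has finite intersection with every $E\in\E$.
\end{itemize}
The \emph{Higson compactification} is the compactification of the discrete space $X$ to which exactly the bounded slowly oscillating functions extend continuously. Its remainder is the \emph{Higson corona}.

For infinite $X$, the structure $\E$ is \emph{indiscrete} if no infinite set is discrete, \emph{inseparated} if no two infinite sets are separated, and \emph{large} if for each infinite $A\subseteq X$ there is $E\in\E$ with $E[A]=X$. Large structures are inseparated, and inseparated structures are indiscrete.

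\subsection{Permutation groups}\label{ss:groups} Let $S_\w$ be the group of permutations of $\w$. A subgroup $G\subseteq S_\w$ determines a finitary coarse structure $\E_G$. An entourage belongs to $\E_G$ if, apart from finitely many pairs, it is covered by the graphs of finitely many elements of $G$.

The group $G$ acts by homeomorphisms on the space $\w^*$ of free ultrafilters on $\w$. This space has a base of clopen sets $A^*=\{p\in\w^*:A\in p\}$, where $A\subseteq\w$. The orbits of the action depend only on $\E_G$. Indeed, if $\E_G\subseteq\E_H$, $g\in G$ and $p\in\w^*$, then $g$ agrees with some $h\in H$ on a member of $p$, and so $gp=hp$. This dynamical approach to finitary spaces is due to Protasov, see \cite{Pdyn}.

\subsection{Cardinals and ultrafilters} As usual, $\mathfrak b$ and $\mathfrak d$ are the least sizes of an unbounded and of a cofinal subset of $(\w^\w,\le^*)$, and $\non(\M)$ is the least size of a nonmeager subset of the Cantor set. We have $\w_1\le\mathfrak b\le\non(\M)$. We shall use the following theorem of Bartoszy\'nski \cite{Bar}, see also \cite[\S5]{Blass}.

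\begin{theorem}[Bartoszy\'nski]\label{t:Bar} If $F\subseteq\w^\w$ and $|F|<\non(\M)$, then some $g\in\w^\w$ agrees with each $f\in F$ at only finitely many points.
\end{theorem}

A free ultrafilter $\U$ on $\w$ is a \emph{$Q$-point} if for each partition of $\w$ into finite sets some $U\in\U$ has at most one point in every piece. It is \emph{rapid} if each $f\in\w^\w$ is dominated by the increasing enumeration of some $U\in\U$. By \cite{Can}, $Q$-points exist if $\cov(\M)=\mathfrak d$. By \cite{Mil}, there are no rapid ultrafilters in Laver's model.

\section{Tall cellular coarse structures}\label{s:tall}

By an \emph{infinite injection} in $X$ we mean an injective function from an infinite subset of $X$ to $X$, viewed as a subset of $X^2$.

\begin{definition} A coarse structure $\C$ on $X$ is \emph{tall} if every infinite injection in $X$ has infinite intersection with some member of $\C$.
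\end{definition}

A tall locally finite structure on an infinite set is inseparated, because the product of two infinite sets contains an infinite injection. The main result of this section is the following.

\begin{theorem}\label{t:tall}\hfill
\begin{enumerate}
\item There is a tall cellular locally finite coarse structure on $\w$ of weight $\le\mathfrak b$.
\item There is a tall cellular finitary coarse structure on $\w$ of weight $\le\non(\M)$.
\item Every infinite set carries a tall cellular finitary coarse structure.
\end{enumerate}
\end{theorem}

The proof rests on two lemmas. A \emph{block system} is an infinite family $\I$ of pairwise disjoint finite subsets of $\w$, each having at least two points. Put $P(\I)=\bigcup_{I\in\I}I^2$. An equivalence relation on $\w$ is \emph{fine for $\I$} if all its classes are finite and only finitely many of them meet more than one block of $\I$. This property passes to smaller equivalence relations. The first lemma is a relative of \cite[Lemma 5.3]{Ban}.

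\begin{lemma}\label{l:glue} Let an equivalence relation $E$ be fine for a block system $\I$, and let $S\subseteq P(\I)$. Then the classes of $\langle E\cup S\rangle$ are finite. They have bounded size if the classes of $E$ and the sets $S\cap I^2$, $I\in\I$, have bounded size.
\end{lemma}

\begin{proof} Call a class of $E$ exceptional if it meets more than one block. Let $\I_0$ be the finite set of blocks that meet an exceptional class. Consider the set $E[\bigcup\I_0]$, the sets $E[I]$ for $I\in\I\setminus\I_0$, and the classes of $E$ that meet no block. These sets are finite, pairwise disjoint, and cover $\w$. Each pair in $E\cup S$ lies inside one of them, and hence so does each class of $\langle E\cup S\rangle$.

Suppose that the classes of $E$ have at most $k$ points and that $|S\cap I^2|\le r$ for all $I\in\I$. For $I\in\I\setminus\I_0$, the set $E[I]$ meets no other block, so at most $r$ pairs of $S$ lie inside it. Hence every class of $\langle E\cup S\rangle$ outside the finite set $E[\bigcup\I_0]$ has at most $(r+1)k$ points.
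\end{proof}

\begin{lemma}\label{l:scale} There is a sequence $(\I_\alpha)_{\alpha<\mathfrak b}$ of block systems such that
\begin{itemize}
\item[(a)] for every $\alpha<\mathfrak b$ and finite $F\subseteq\alpha$, the relation $\langle\bigcup_{\beta\in F}P(\I_\beta)\rangle$ is fine for $\I_\alpha$;
\item[(b)] every infinite injection in $\w$ has infinite intersection with some $P(\I_\alpha)$.
\end{itemize}
\end{lemma}

\begin{proof} Fix an unbounded family $\{f_\alpha\}_{\alpha<\mathfrak b}\subseteq\w^\w$. We construct two sequences $(\I^0_\alpha)_{\alpha<\mathfrak b}$ and $(\I^1_\alpha)_{\alpha<\mathfrak b}$ satisfying (a), and then show that one of them satisfies (b).

Suppose that both are defined below $\alpha$. For $i\in\{0,1\}$ and finite $F\subseteq\alpha$, put $E^i_F=\langle\bigcup_{\beta\in F}P(\I^i_\beta)\rangle$. This relation has finite classes. For $F\ne\emptyset$ this follows from Lemma~\ref{l:glue} and condition (a) at the ordinal $\max F$. There are fewer than $\mathfrak b$ such relations. So we can choose a strictly increasing function $g_\alpha\in\w^\w$ such that
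\begin{itemize}
\item $g_\alpha(x)\ge\max\{f_\alpha(x),x+2\}$ for all $x$;
\item for each $i$ and $F$, we have $\max E^i_F(x)\le g_\alpha(x)$ for almost all $x$.
\end{itemize}
Put $a^\alpha_0=0$ and $a^\alpha_{n+1}=g_\alpha(a^\alpha_n)$, and define
$$J^\alpha_n=[a^\alpha_n,a^\alpha_{n+1}),\qquad \I^i_\alpha=\{J^\alpha_{2n+i}:n\in\w\}.$$
If a class of $E^i_F$ has a sufficiently large least element $x$, say $x\in J^\alpha_n$, then its greatest element is at most $g_\alpha(x)<a^\alpha_{n+2}$. So the class lies in $J^\alpha_n\cup J^\alpha_{n+1}$ and meets at most one block of $\I^i_\alpha$. This proves (a) and completes the recursion.

Assume that (b) fails for both sequences. For each $i\in\{0,1\}$, fix an infinite injection $t_i$ such that $t_i\cap P(\I^i_\alpha)$ is finite for all $\alpha$. Choose an increasing function $h\in\w^\w$ such that for every $x$ the square $[x,h(x))^2$ meets both $t_0$ and $t_1$.

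Fix $\alpha<\mathfrak b$. For almost all $n$ the square $(J^\alpha_n)^2$ misses $t_0$ or $t_1$, and therefore $a^\alpha_{n+1}<h(a^\alpha_n)$. So for almost all $n$ and all $x\in J^\alpha_n$,
$$f_\alpha(x)\le g_\alpha(x)<a^\alpha_{n+2}<h(a^\alpha_{n+1})\le h(h(a^\alpha_n))\le h(h(x)).$$
Thus $h\circ h$ bounds the family $\{f_\alpha\}_{\alpha<\mathfrak b}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tall}] Let $(\I_\alpha)_{\alpha<\mathfrak b}$ be given by Lemma~\ref{l:scale}.
\smallskip

1. The structure $\cell\{P(\I_\alpha):\alpha<\mathfrak b\}$ is locally finite by (a) and Lemma~\ref{l:glue}, and it is tall by (b).
\smallskip

2. For each $\alpha<\mathfrak b$, the product $Y_\alpha=\prod_{I\in\I_\alpha}I^2$ of finite discrete spaces is homeomorphic to the Cantor set. Fix a nonmeager set $N_\alpha\subseteq Y_\alpha$ of size $\non(\M)$. For $y\in N_\alpha$, the set $S_{\alpha,y}=\{y(I):I\in\I_\alpha\}$ contains exactly one pair from each square $I^2$. The cellular structure
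$$\C=\cell\{S_{\alpha,y}:\alpha<\mathfrak b,\ y\in N_\alpha\}$$
has weight at most $\mathfrak b\cdot\non(\M)=\non(\M)$.

To see that $\C$ is finitary, take finitely many generators $S_{\alpha,y}$. We show that they generate an equivalence relation with classes of bounded size, by induction on the number of distinct ordinals among their indices. Let $\alpha$ be the largest of these ordinals, $S$ the union of the chosen generators with index $\alpha$, and $E$ the equivalence relation generated by the other chosen generators. By the inductive hypothesis the classes of $E$ have bounded size, and by (a) the relation $E$ is fine for $\I_\alpha$. The sizes of the sets $S\cap I^2$, $I\in\I_\alpha$, are bounded by the number of generators. So Lemma~\ref{l:glue} applies.

To see that $\C$ is tall, take an infinite injection $t$. By (b), there is $\alpha$ such that $t$ meets $I^2$ for infinitely many $I\in\I_\alpha$. Then
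$$\{y\in Y_\alpha:y(I)\in t\text{ for infinitely many }I\in\I_\alpha\}$$
is a dense $G_\delta$-set in $Y_\alpha$. It contains some $y\in N_\alpha$, and for this $y$ the set $t\cap S_{\alpha,y}$ is infinite.
\smallskip

3. Let $X$ be infinite, and let $\C$ be the structure on $\w$ from part 2. Take a maximal family $\A$ of countably infinite subsets of $X$ with pairwise finite intersections (the family may be finite). Fix bijections $e_A:A\to\w$ for $A\in\A$. For $A,B\in\A$ and an equivalence relation $C\in\C$, put
$$S(A,B,C)=\{(x,y)\in A\times B:(e_A(x),e_B(y))\in C\}.$$
Let $\mathcal S$ be the family of these sets. We show that $\cell(\mathcal S)$ is finitary and tall.

Take finitely many members of $\mathcal S$. They involve finitely many sets $A_1,\dots,A_k\in\A$, and relations contained in a single equivalence relation $C\in\C$. Define $e:\bigcup_jA_j\to\w$ by $e(x)=e_{A_j}(x)$, where $j$ is least with $x\in A_j$. This map is at most $k$-to-one and agrees with each $e_{A_j}$ at almost all points of $A_j$. Every point occurs in only finitely many pairs of a member of $\mathcal S$. Hence almost all pairs of the chosen members belong to the equivalence relation $\Delta_X\cup\{(x,y):(e(x),e(y))\in C\}$, whose classes have bounded size. The remaining pairs merge only finitely many classes. So $\cell(\mathcal S)$ is finitary.

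Let $t$ be an infinite injection in $X$. Using the maximality of $\A$ twice, we can shrink $t$ so that $t\subseteq A\times B$ for some $A,B\in\A$. The infinite injection $e_B\circ t\circ e_A^{-1}$ has infinite intersection with some equivalence relation $C\in\C$. Then $t\cap S(A,B,C)$ is infinite.
\end{proof}

\section{Cellular approximations and Higson coronas}\label{s:Higson}

\begin{theorem}\label{t:approx} Every locally finite coarse structure $\E$ on a set $X$ contains a cellular finitary coarse structure $\E^\circ$ with the same discrete sets, the same pairs of separated sets and the same slowly oscillating functions. In particular, $(X,\E)$ and $(X,\E^\circ)$ have the same Higson compactification.
\end{theorem}

\begin{proof} If $X$ is finite, take $\E^\circ=\E$. Otherwise let $\C$ be a tall cellular finitary coarse structure on $X$, and put $\E^\circ=\E\cap\C$. This is a finitary coarse structure. Each $E\in\E^\circ$ lies in an equivalence relation whose classes have at most $k$ points, for some $k$. Hence $\langle E\rangle$ is the $k$-fold composition of $E\cup E^{-1}$ and belongs to $\E^\circ$. So $\E^\circ$ is cellular.

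By the definitions in Subsection~\ref{ss:sep}, it remains to check the following: if a set $S\subseteq X^2$ has infinite intersection with some $E\in\E$, then it has infinite intersection with a member of $\E^\circ$. By local finiteness, every point occurs in only finitely many pairs of $E$. So $S\cap E$ contains an infinite injection $t$. Choose $C\in\C$ such that $t\cap C$ is infinite. Then $E\cap C\in\E^\circ$ is as required.
\end{proof}

\begin{corollary}\label{c:same} A compact space is the Higson corona of a locally finite coarse structure on $X$ if and only if it is the Higson corona of a cellular finitary coarse structure on $X$.
\end{corollary}

Banakh and Protasov \cite{BPh} proved that every nonempty perfectly normal compact Hausdorff space is the Higson corona of a finitary coarse structure on $\w$, see also \cite[Theorem 3.1]{STAS}. Hence we obtain the following.

\begin{corollary} Every nonempty perfectly normal compact Hausdorff space, and in particular every nonempty compact metrizable space, is homeomorphic to the Higson corona of a cellular finitary coarse structure on $\w$.
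\end{corollary}

\begin{remark} Theorem~\ref{t:approx} shows that $\E^\circ$ is indiscrete or inseparated whenever $\E$ is. Largeness cannot be preserved, since no large finitary coarse space is cellular \cite[Theorem 2.9]{Ban}.
\end{remark}

\section{Critical cardinalities of cellular coarse structures}\label{s:cardinals}

In this section we evaluate the cardinals defined in the Introduction.

\begin{theorem}\label{t:cardinals}\hfill
\begin{enumerate}
\item $\Adelta^\circ_{\w_1}=\Asigma^\circ_{\w_1}=\mathfrak b$.
\item $\Adelta^\circ_\w=\Asigma^\circ_\w=\non(\M)$.
\item If there is a $Q$-point, then $\Alambda^\circ_{\w_1}=\mathfrak d$.
\item If there is no rapid ultrafilter, then $\Alambda^\circ_{\w_1}=\mathfrak c^+$.
\end{enumerate}
\end{theorem}

Theorem~\ref{t:tall} gives $\Adelta^\circ_{\w_1}\le\Asigma^\circ_{\w_1}\le\mathfrak b$ and $\Adelta^\circ_\w\le\Asigma^\circ_\w\le\non(\M)$. By \cite[\S4]{Ban}, an indiscrete locally finite coarse structure on $\w$ has weight at least $\mathfrak b$, and a large one has weight at least $\mathfrak d$. The following three lemmas complete the proof.

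\begin{lemma} $\non(\M)\le\Adelta^\circ_\w$.
\end{lemma}

\begin{proof} Let $\mathcal B$ be a base of equivalence relations for a finitary coarse structure on $\w$, with $|\mathcal B|<\non(\M)$. We find an infinite discrete set. Choose $H\subseteq\w^\w$ with $|H|<\non(\M)$ such that each $E\in\mathcal B$ is covered by the graphs of finitely many members of $H$.

For each nonempty finite set $s\subseteq\w$, fix a bijection $b_s$ from $\w$ onto the set $\w^s$ of functions $s\to\w$. On the countable set of pairs $(s,x)$ with $x\in s$, define the functions
$$f_h(s,x)=b_s(h(x))(x),\qquad h\in H.$$
Theorem~\ref{t:Bar} gives a function $g$ on this set that agrees with each $f_h$ at only finitely many pairs. Define $e(s)\in\w$ by requiring $b_s(e(s))(x)=g(s,x)$ for all $x\in s$. If $e(s)=h(x)$ for some $x\in s$, then $g(s,x)=f_h(s,x)$. So for each $E\in\mathcal B$, only finitely many sets $s$ satisfy $e(s)\in E[s]$.

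In particular, $e(s)\notin s$ whenever $|s|$ is large enough. Start with a set $s_0$ of such a size, and put $x_n=e(s_n)$ and $s_{n+1}=s_n\cup\{x_n\}$. The points $x_n$ are distinct. For each $E\in\mathcal B$ and almost all $n$, we have $x_n\notin E[\{x_0,\dots,x_{n-1}\}]$. So $\{x_n:n\in\w\}$ is discrete.
\end{proof}

\begin{lemma} If there is a $Q$-point, then $\Alambda^\circ_{\w_1}\le\mathfrak d$.
\end{lemma}

\begin{proof} Let $\U$ be a $Q$-point. Fix a set $D$ of $\mathfrak d$ strictly increasing functions with $f(0)>0$ such that every function in $\w^\w$ is everywhere below a member of $D$.

For $f\in D$, partition $\w$ into the intervals $J_n=[f^n(0),f^{n+1}(0))$, where $f^n$ is the $n$-th iterate of $f$. Choose $U_f\in\U$ that has at most one point in each $J_n$, misses $J_0\cup J_1$, and meets only intervals whose indices have the same parity. Then $f(x)<y$ for any $x<y$ in $\{0\}\cup U_f$.

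For $U\in\U$, let $E_U$ be the equivalence relation whose classes are the intervals $[x,y)$ between consecutive points of $\{0\}\cup U$. Since $E_U\cup E_V\subseteq E_{U\cap V}$, the structure $\cell\{E_{U_f}:f\in D\}$ is locally finite. Its weight is at most $\mathfrak d$. Given an infinite set $A\subseteq\w$, choose $f\in D$ such that $A$ meets $[x,f(x))$ for every $x$. Then $A$ meets every class of $E_{U_f}$. So the structure is large.
\end{proof}

\begin{lemma} If $\w$ carries a large cellular locally finite coarse structure $\E$, then there is a rapid ultrafilter.
\end{lemma}

\begin{proof} For an equivalence relation $E\in\E$, consider the infinite set $M_E=\{\max E(x):x\in\w\}$. If $E\subseteq E'$, then $M_{E'}\subseteq M_E$. Since $\E$ is cellular, some free ultrafilter $\U$ contains all the sets $M_E$.

Let $f\in\w^\w$ be strictly increasing. As $\E$ is large, there is an equivalence relation $E\in\E$ each class of which meets $f[\w]$. Let $m_0<m_1<\cdots$ enumerate $M_E$. The interval $[0,m_n]$ contains $n+1$ classes of $E$, and hence at least $n+1$ points of $f[\w]$. So $f(n)\le m_n$ for all $n$, and $\U$ is rapid.
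\end{proof}

Recall that $\non(\M)<\mathfrak c$ in the Cohen model, that $Q$-points exist under CH, and that Laver's model has no rapid ultrafilters.

\begin{corollary} The inequality $\Adelta^\circ_\w<\mathfrak c$ is consistent. The existence of a large cellular locally finite coarse structure on $\w$ is independent of ZFC.
\end{corollary}

Theorem~\ref{t:cardinals} does not determine $\Alambda^\circ_{\w_1}$ if there is a rapid ultrafilter but no $Q$-point.

\begin{problem} Does $\Alambda^\circ_{\w_1}\le\mathfrak c$ imply that there is a $Q$-point?
\end{problem}

\section{Large finitary coarse structures on $\w$ in ZFC}\label{s:large}

\begin{theorem}\label{t:many} There are $2^{\mathfrak c}$ large finitary coarse structures on $\w$, no two of which are coarsely equivalent.
\end{theorem}

We deduce this from an extension theorem for permutation groups. All orbits in this section are orbits in $\w^*$. Let $G$ be a subgroup of $S_\w$. A set $D\subseteq\w$ is \emph{$G$-discrete} if no $G$-orbit has two points in $D^*$. Sets $A,B\subseteq\w$ are \emph{$G$-separated} if no $G$-orbit meets both $A^*$ and $B^*$. These are the orbit forms of the notions from Subsection~\ref{ss:sep} for the structure $\E_G$. We call $G$ \emph{tame} if every infinite subset of $\w$ contains an infinite $G$-discrete set.

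\begin{theorem}\label{t:extend} Let $G_0\subseteq S_\w$ be a tame group, and let $Z\subseteq\w^*$ have size $<\mathfrak c$. Then there is a group $G$ with $G_0\subseteq G\subseteq S_\w$ such that
\begin{enumerate}
\item for every infinite $A\subseteq\w$ there are $g,h\in G$ with $g[A]\cup h[A]=\w$;
\item points of $Z$ in distinct $G_0$-orbits lie in distinct $G$-orbits.
\end{enumerate}
\end{theorem}

For each infinite set $R\subseteq\w$ with infinite complement, fix an involution $g_R\in S_\w$ with $g_R[R]=\w\setminus R$. The following lemma provides the successor step of the construction. It is important that the family $\R$ in it may have size $\mathfrak c$.

\begin{lemma}\label{l:step} Let $G$ be a tame group, and let $\R$ be a family of infinite, co-infinite, $G$-discrete and pairwise $G$-separated sets. Let $G'$ be the group generated by $G\cup\{g_R:R\in\R\}$. Then
\begin{enumerate}
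\item distinct $G$-orbits that miss $\bigcup_{R\in\R}R^*$ lie in distinct $G'$-orbits;
\item $G'$ is tame.
\end{enumerate}
\end{lemma}

\begin{proof} The sets $R^*$ are pairwise disjoint, and each $G$-orbit has at most one point in their union. So the formula
$$\sigma(Gp)=Gg_Rp\qquad(R\in\R,\ p\in R^*)$$
defines a partial function $\sigma$ on the set of $G$-orbits. Write $p\approx q$ if there are $n,m\in\w$ such that $\sigma^n(Gp)$ and $\sigma^m(Gq)$ are defined and equal. This is an equivalence relation. We have $p\approx gp$ for $g\in G$. We also have $p\approx g_Rp$ for $R\in\R$, because one of the points $p$ and $g_Rp$ lies in $R^*$. Hence points of the same $G'$-orbit are $\approx$-equivalent. This proves (1), since $\sigma$ is undefined at the orbits in question.

To prove (2), fix an infinite set $A\subseteq\w$. We choose a finite or infinite sequence of infinite sets $A\supseteq C_0\supseteq C_1\supseteq\cdots$ and elements $w_n\in G'$ such that
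$$w_n[C_n]\text{ is $G$-discrete},\qquad \sigma^n(Gp)=Gw_np\ \text{ for all }p\in C_n^*.$$
Let $w_0$ be the identity, and let $C_0\subseteq A$ be infinite and $G$-discrete. Suppose that $C_n$ and $w_n$ are chosen. If $\sigma^{n+1}(Gp)$ is undefined for all $p\in C_n^*$, stop. Otherwise there are $h\in G$ and $R\in\R$ such that $C_n\cap(hw_n)^{-1}[R]$ is infinite. Put $w_{n+1}=g_Rhw_n$. By the tameness of $G$, this intersection has an infinite subset $C_{n+1}$ such that $w_{n+1}[C_{n+1}]$ is $G$-discrete.

Take an infinite set $C\subseteq A$ with $C\subseteq^*C_n$ for all indices $n$ of the sequence. For two such indices $n,m$, call $(p,q)$ an \emph{$(n,m)$-pair} if $p\ne q$ and $Gw_np=Gw_mq$. Any two distinct points of $C^*$ in the same $G'$-orbit form an $(n,m)$-pair for some $n,m$.

We claim that for fixed $n,m$, every infinite $C'\subseteq C$ has an infinite subset $P$ such that $P^*$ contains no $(n,m)$-pair. If $P=C'$ does not work, take an $(n,m)$-pair $(p,q)$ in $(C')^*$. Then $q=up$, where $u=w_m^{-1}hw_n$ for some $h\in G$. Since $p\ne q$, there is $P\in p$ with $P\subseteq C'$ and $u[P]\subseteq C'\setminus P$. Suppose that $(p',q')$ is an $(n,m)$-pair in $P^*$. The points $w_mq'$ and $w_mup'=hw_np'$ lie in the same $G$-orbit, and both belong to $(w_m[C_m])^*$. So they are equal, and $q'=up'\notin P^*$. This contradiction proves the claim.

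Apply the claim successively to the countably many pairs of indices. Any infinite subset of $A$ that is almost contained in all the resulting sets is $G'$-discrete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:extend}] List the infinite subsets of $\w$ as $A_\gamma$, where $\gamma$ runs over the non-limit ordinals below $\mathfrak c$, including $0$. We construct an increasing chain of groups $G_\gamma$, starting with $G_0$ and taking unions at limit ordinals. Every group $G_{\beta+1}$ will be tame.
\smallskip

\emph{Labels.} As soon as $G_{\beta+1}$ is defined, fix a maximal family $\W_\beta$ of infinite sets that are $G_{\beta+1}$-discrete and pairwise $G_\beta$-separated. The open sets
$$O_\beta(W)=\bigcup_{g\in G_\beta}gW^*,\qquad W\in\W_\beta,$$
are $G_\beta$-invariant and pairwise disjoint. Their union is dense in $\w^*$, by the maximality of $\W_\beta$ and the tameness of $G_{\beta+1}$. We say that an infinite set $C\subseteq\w$ has \emph{$\beta$-label} $W$ if $C^*$ is contained in the closure of $O_\beta(W)$. A label of $C$ is inherited by every infinite $C'\subseteq^*C$.

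\begin{claim}\label{cl:labels}\hfill
\begin{itemize}
\item[(i)] An infinite set has at most one $\beta$-label. Sets with different $\beta$-labels are $G_\beta$-separated.
\item[(ii)] Every infinite set has an infinite subset with a $\beta$-label. An infinite set without a $\beta$-label has two infinite subsets with different $\beta$-labels.
\item[(iii)] A $G_\beta$-discrete set with a $\beta$-label is $G_{\beta+1}$-discrete.
\end{itemize}
\end{claim}

\begin{proof} (i) The closures of the sets $O_\beta(W)$ are $G_\beta$-invariant, and no nonempty open set lies in two of them. If $C,C'$ have different labels and $g\in G_\beta$, then the open set $gC^*\cap(C')^*$ lies in two of these closures, so it is empty.

(ii) For infinite $C$, the set $C^*$ meets some $O_\beta(W)$, which gives an infinite subset of $C$ with label $W$. If $C$ has no label, then $C^*\setminus\overline{O_\beta(W)}$ is nonempty and open, so it meets some $O_\beta(W')$ with $W'\ne W$.

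(iii) Let $C$ be $G_\beta$-discrete with label $W$. Suppose that for some $g\in G_{\beta+1}$ the open set $U=\{p\in C^*:p\ne gp\in C^*\}$ is nonempty. Both $U$ and $gU$ lie in the closure of $O_\beta(W)$. So $U\cap O_\beta(W)$ and $U\cap g^{-1}O_\beta(W)$ are dense open subsets of $U$, and they have a common point $p$. Choose $h,h'\in G_\beta$ with $hp,h'gp\in W^*$. Since $W$ is $G_{\beta+1}$-discrete, $hp=h'gp$. Thus $p$ and $gp$ are distinct points of $C^*$ in one $G_\beta$-orbit, a contradiction.
\end{proof}

Suppose that the chain is defined up to and including $G_\gamma$. Call an infinite set \emph{$\gamma$-labelled} if it is $G_0$-discrete and has a $\beta$-label for every $\beta<\gamma$. By Claim~\ref{cl:labels}(iii) and induction, such a set is $G_\gamma$-discrete. Call $\gamma$ \emph{good} if every infinite set contains a $\gamma$-labelled set. If $\gamma$ is good, then $G_\gamma$ is tame.

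For a limit ordinal $\gamma$, two $\gamma$-labelled sets are \emph{equivalent} if their $\beta$-labels agree for all sufficiently large $\beta<\gamma$. Inequivalent sets are $G_\beta$-separated for cofinally many $\beta<\gamma$, and hence are $G_\gamma$-separated. A set is \emph{$\gamma$-wide} if it contains $\mathfrak c$ pairwise inequivalent $\gamma$-labelled sets.
\smallskip

\emph{The recursion.} We stop at $\gamma$ if $\gamma=\mathfrak c$ or $\gamma$ is not good. Otherwise we choose a family $\R_\gamma$ of $\gamma$-labelled sets as follows.
\begin{itemize}
\item If $\gamma$ is not a limit ordinal, then $\R_\gamma$ consists of one $\gamma$-labelled subset of $A_\gamma$.
\item If $\gamma$ is a limit ordinal, then $\R_\gamma$ consists of pairwise inequivalent $\gamma$-labelled sets, one inside each $\gamma$-wide set. To find them, list the $\gamma$-wide sets in order type at most $\mathfrak c$ and choose the subsets one by one. At each choice fewer than $\mathfrak c$ equivalence classes have been used.
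\end{itemize}
Each $R\in\R_\gamma$ is $G_\gamma$-discrete, so $R^*$ contains at most $|Z|<\mathfrak c$ points of the set $G_\gamma Z$. Take an almost disjoint family of $\mathfrak c$ infinite subsets of $R$. It has a member $R'$ such that $(R')^*$ misses $G_\gamma Z$, and we replace $R$ by $R'$. This does not change the labels, and it makes $R$ co-infinite.

Let $G_{\gamma+1}$ be generated by $G_\gamma\cup\{g_R:R\in\R_\gamma\}$. By Lemma~\ref{l:step}, this group is tame, and points of $Z$ in distinct $G_\gamma$-orbits remain in distinct $G_{\gamma+1}$-orbits.

Let $\lambda\le\mathfrak c$ be the ordinal at which the recursion stops. Put $G=G_\lambda$ and $\R=\bigcup_{\gamma<\lambda}\R_\gamma$. Statement (2) of the theorem follows by induction. If $\lambda=\mathfrak c$, then every infinite set $A$ contains some $R\in\R$. In this case $A\cup g_R[A]=\w$, and (1) holds.
\smallskip

\emph{The case of an early stop.} Suppose that $\lambda<\mathfrak c$, so that $\lambda$ is the first ordinal that is not good. The ordinal $0$ is good because $G_0$ is tame. By Claim~\ref{cl:labels}(ii), $\lambda$ is not a successor. It does not have countable cofinality either, since for every decreasing sequence $(C_n)_{n\in\w}$ of infinite sets there is an infinite subset of $C_0$ almost contained in all $C_n$. Hence $\lambda$ has uncountable cofinality. Fix an infinite set $B$ with no $\lambda$-labelled subset.

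\begin{claim}\label{cl:split} For any infinite sets $C,C'\subseteq B$ and any $\alpha<\lambda$, there are $\beta\in[\alpha,\lambda)$ and infinite sets $D\subseteq C$ and $D'\subseteq C'$ with different $\beta$-labels.
\end{claim}

\begin{proof} Since $\alpha$ is good, we may shrink $C$ to an $\alpha$-labelled set. This set is not $\lambda$-labelled, so it has no $\beta$-label for some $\beta\in[\alpha,\lambda)$. By Claim~\ref{cl:labels}(ii), some infinite $D'\subseteq C'$ has a $\beta$-label, and $C$ has two infinite subsets with different $\beta$-labels. One of these two labels differs from that of $D'$.
\end{proof}

\begin{claim}\label{cl:wide} Every infinite set $B'\subseteq B$ is $\delta$-wide for some limit ordinal $\delta<\lambda$, and hence contains a member of $\R$.
\end{claim}

\begin{proof} We construct ordinals $\delta_0<\delta_1<\cdots$ below $\lambda$ and infinite sets $C_s\subseteq B'$, for $s\in 2^{<\w}$, such that
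\begin{itemize}
\item $C_t\subseteq C_s$ whenever $t$ extends $s$;
\item $C_s$ is $\delta_n$-labelled for all $s\in2^n$;
\item for distinct $s,t\in2^{n+1}$, the sets $C_s$ and $C_t$ have different $\beta$-labels for some $\beta\in[\delta_n,\delta_{n+1})$.
\end{itemize}
Put $\delta_0=0$, and let $C_\emptyset\subseteq B'$ be $0$-labelled. Given level $n$, first assign the set $C_s$ to both immediate successors of each $s\in2^n$. Then shrink the assigned sets by applying Claim~\ref{cl:split} with $\alpha=\delta_n$ to each pair of distinct nodes of level $n+1$ in turn. Choose $\delta_{n+1}<\lambda$ above the finitely many ordinals $\beta$ obtained. Since $\delta_{n+1}$ is good, a final shrinking makes all these sets $\delta_{n+1}$-labelled.

Put $\delta=\sup_n\delta_n$. Then $\delta<\lambda$, because $\lambda$ has uncountable cofinality. For each $x\in2^\w$, choose an infinite set $C_x\subseteq B'$ with $C_x\subseteq^*C_{x{\restriction}n}$ for all $n$. The sets $C_x$ are $\delta$-labelled and pairwise inequivalent. So $B'$ is $\delta$-wide and contains a member of $\R_\delta$.
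\end{proof}

By Claim~\ref{cl:wide}, $B$ contains some $R\in\R$. Let $A\subseteq\w$ be infinite. One of the sets $A\cap R$ and $g_R[A]\cap R$ is infinite, so $g[A]\cap B$ is infinite for some $g\in G$. By Claim~\ref{cl:wide} again, $g[A]$ contains some $R'\in\R$. Then $g[A]\cup g_{R'}g[A]=\w$, which proves (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:many}] For $B\subseteq\w$, let $t_B$ be the permutation that exchanges $2n$ and $2n+1$ for every $n\in B$ and fixes all other numbers. For $p\in\w^*$, let $p_0$ and $p_1$ be the images of $p$ under the maps $n\mapsto2n$ and $n\mapsto2n+1$. Consider the group
$$T_p=\{t_B:B\subseteq\w,\ B\notin p\}.$$
It is tame, because the set of even numbers and the set of odd numbers are both $T_p$-discrete. It fixes $p_0$, so $p_0$ and $p_1$ lie in distinct $T_p$-orbits. If $q\in\w^*$ and $q\ne p$, then $t_Bq_0=q_1$ for any $B\in q\setminus p$, so $q_0$ and $q_1$ lie in the same $T_p$-orbit.

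Apply Theorem~\ref{t:extend} to $T_p$ and $Z=\{p_0,p_1\}$, and call the resulting group $H_p$. The finitary coarse structure $\E_{H_p}$ is large. Moreover, $p$ is the only ultrafilter $q\in\w^*$ for which $q_0$ and $q_1$ lie in distinct $H_p$-orbits. By Subsection~\ref{ss:groups}, the structure $\E_{H_p}$ determines these orbits, and so it determines $p$. This gives $|\w^*|=2^{\mathfrak c}$ distinct large finitary coarse structures on $\w$.

If $f:(\w,\E)\to(\w,\mathcal F)$ is a coarse equivalence, then $\E$ is determined by $f$ and $\mathcal F$. So each coarse equivalence class contains at most $\mathfrak c$ coarse structures on $\w$, and the structures $\E_{H_p}$ represent $2^{\mathfrak c}$ classes.
\end{proof}

Theorem~\ref{t:extend} keeps fewer than $\mathfrak c$ prescribed orbits apart. Under $\mathfrak b=\mathfrak c$, the construction in \cite[Theorem 6.1]{Ban} avoids a whole locally finite entourage. We have not obtained this in ZFC.

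\begin{problem} Is there, in ZFC, a large finitary coarse structure on $\w$ that is not tall?
\end{problem}

\end{document}
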